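\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\title{Strong Diameter Network Decomposition by Pruning a Random Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{strong $(D,\chi)$ network decomposition} of a graph splits its vertices into clusters, each inducing a subgraph of diameter at most $D$, and colors the clusters with $\chi$ colors so that adjacent clusters differ. Elkin and Neiman \cite{EN16} proved that a strong $(2k-2,(cn)^{1/k}\ln(cn))$ network decomposition of an $n$-vertex graph can be computed with short messages in $k(cn)^{1/k}\ln(cn)$ distributed rounds, with probability at least $1-3/c$.

We give a simpler proof of this theorem, with the same constants. To form a color class, we grow a breadth-first forest from random starting times, and wherever two trees touch we delete the vertex reached later, together with its subtree. The strong diameter bound then holds by construction. The clustering probability follows from one observation: any vertex would have survived had its root started one round earlier. The proof is self-contained, and needs no order statistics, continuous distributions or second-best centers. It also yields the other two tradeoffs of \cite{EN16}, one of them with better constants.
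\end{abstract}

\section{Introduction}

\subsection{Definitions and Motivation}

Let $G=(V,E)$ be an unweighted undirected graph whose vertices are processors, named by the identifiers $1,\dots,n$. Every vertex knows its identifier, the number $n$, and the parameters of the algorithm. Computation proceeds in synchronous rounds, in each of which a vertex may send a message to its neighbors. A \emph{word} is $O(\log n)$ bits.

The \emph{strong diameter} of a set $C\subseteq V$ is the diameter of the induced subgraph $G(C)$. Its \emph{weak diameter} is the largest distance in $G$ between two of its vertices. A \emph{strong} (or \emph{weak}) \emph{$(D,\chi)$ network decomposition} is a partition of $V$ into clusters of strong (or weak) diameter at most $D$, colored with at most $\chi$ colors so that no edge joins two clusters of the same color.

Given such a decomposition, problems like maximal independent set and $(\Delta+1)$-coloring can be solved one color at a time, with all clusters of that color working in parallel \cite{AGLP89}. Strong diameter lets each cluster do this work over its own edges.

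\subsection{Previous and Our Results}

Network decompositions originate with Awerbuch et al.\ \cite{AGLP89}. Linial and Saks \cite{LS93} computed weak $(O(\log n),O(\log n))$ decompositions in $O(\log^2 n)$ randomized rounds, and left the strong case open. Elkin and Neiman \cite{EN16} settled it, using the random shifts of Blelloch et al.\ \cite{BGKMPT11} and Miller, Peng and Xu \cite{MPX13}. Their main result is Theorem~\ref{thm:main} below.

In their algorithm every vertex $v$ draws an exponential variable $r_v$, and a vertex $x$ is clustered when the two largest values of $r_v-d(v,x)$ differ by more than $1$. Their proof must then show that this condition passes along shortest paths to the center, and that adjacent clustered vertices share a center. It imports a lemma of \cite{MPX13} on order statistics to bound the probability of the gap. Finally, it argues that forwarding the two best values suffices. Ghaffari and Kuhn \cite{GK19} use geometric shifts, and refer to the argument of \cite{EN16} for separation and diameter. Ghaffari et al.\ \cite{GGHIR23} sketch, up to constant factors, a proof of the gap probability that exposes the shifts one at a time.

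We reprove the theorem with a different clustering rule, in which the gap does not appear. We prune a forest so that the remaining trees are non-adjacent, and the diameter bound is immediate (Lemma~\ref{lem:diam}). The only substantial step is Lemma~\ref{lem:join}, which says that a vertex survives the pruning with good probability. Its proof consists of an injection and one chain of triangle inequalities. For each color, a vertex sends its neighbors just one identifier and one bit. The same two lemmas give the remaining theorems of \cite{EN16} (Sections~\ref{sec:fewer} and~\ref{sec:high}).

The ingredients have precedents. Carving one color at a time with geometric radii is from \cite{LS93}. The forest is that of \cite{MPX13}, in the discrete form of Forster, Gr\"osbacher and de Vos \cite{FGV21}, who use geometric shifts and break ties by identifiers; their clusters may be adjacent. Deleting whole subtrees to preserve strong diameter appears in the deterministic algorithm of Rozho\v{n}, Haeupler and Grunau \cite{RHG23}, and a related condition on paths to the root appears in \cite{GGHIR23}. Our injection is modeled on Ta-Shma's proof of the Isolation Lemma \cite{TaS15}. From \cite{EN16} we keep the idea of charging a vertex for a large shift only while it is unclustered, and the idea of varying the distribution to save colors. Our contribution is the one-sided pruning rule together with its analysis by injection, which reach the exact bounds of \cite{EN16} directly.

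\subsection{Related Work}

Rozho\v{n} and Ghaffari \cite{RG20} gave the first deterministic network decomposition with polylogarithmic parameters and running time. Deterministic strong decompositions with short messages followed in \cite{CG21,RHG23,GGHIR23}, with weaker bounds than those of Theorem~\ref{thm:main}. Filtser \cite{Fil19} applies random shifts to strong padded decompositions. See \cite{Roz24} for a survey of the area.

\section{Distributed Algorithm for Strong Diameter Network Decomposition}

We start with the main theorem. Throughout, $k$ and $\lambda$ are positive integers.

\begin{theorem}[{\cite[Theorem 1]{EN16}}]\label{thm:main}
Let $G$ be an unweighted $n$-vertex graph, let $1\le k\le\ln n$, and let $c>3$. There is a randomized distributed algorithm that runs for at most $k(cn)^{1/k}\ln(cn)$ rounds, sends messages of $O(1)$ words, and with probability at least $1-3/c$ outputs a strong $(2k-2,(cn)^{1/k}\ln(cn))$ network decomposition of $G$.
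\end{theorem}

\paragraph{Construction.}
The algorithm has a parameter $0<q<1$ and runs in $\lambda$ phases. Phase $t$ works in the graph $G_t$ induced by the vertices not yet colored, starting from $G_1=G$. It selects a \emph{block} $W_t\subseteq V(G_t)$, whose connected components become the clusters of color $t$. Write $d$ for the distance in $G_t$. A phase has two steps.

\medskip\noindent\emph{Grow.}
Every vertex $v$ of $G_t$ independently draws an integer $r_v\ge0$ with $\Pr[r_v=j]=(1-q)q^j$. Define its \emph{starting time} $s_v$, and the \emph{arrival time} $T(x)$ at a vertex $x$, by
\[
s_v=k-r_v+\frac{v}{n+1},\qquad T(x)=\min_{v}\{s_v+d(v,x)\}.
\]
The starting times have distinct fractional parts. So the minimizing $v$ is unique, and it is determined by the fractional part of $T(x)$. We call it the \emph{center} of $x$. If $x\ne v$, then $x$ has a neighbor with arrival time $T(x)-1$, for instance the next vertex on a shortest path to $v$. The smallest such neighbor is the \emph{parent} of $x$, and its center is also $v$. Thus the vertices with center $v$ form a tree rooted at $v$, in which $x$ has depth $T(x)-s_v$.

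\medskip\noindent\emph{Prune.}
Call a vertex $y$ \emph{preempted} if it has a neighbor $z$ in another tree with $T(z)<T(y)$. A vertex $x$ joins $W_t$ iff $T(x)<k$ and no vertex on the tree path from $x$ to its center, endpoints included, is preempted.

\medskip
We say that $v$ \emph{overflows} if $r_v>k$, that is, if its starting time is negative. The process above is well defined even then, and we analyze it without conditioning. A run with an overflow will simply be counted as a failure.

\begin{lemma}\label{lem:diam}
If no vertex overflows in phase $t$, then every connected component of $G(W_t)$ has strong diameter at most $2k-2$.
\end{lemma}
\begin{proof}
The endpoints of an edge between two trees have different arrival times, and the later one is preempted. So $G(W_t)$ contains no such edge. Since $W_t$ is closed under taking parents, each component is spanned by a subtree containing its center $v$. A vertex $x$ of this subtree has depth $T(x)-s_v<k$, hence at most $k-1$.
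\end{proof}

Next we bound the probability that a vertex is clustered.

\begin{lemma}\label{lem:join}
Given any $G_t$, each vertex $x$ of $G_t$ joins $W_t$ with probability at least $q$.
\end{lemma}
\begin{proof}
For an outcome $r=(r_u)_{u\in V(G_t)}$ of the draws, let $v$ be the center of $x$, and obtain $r'$ from $r$ by adding $1$ to $r_v$. Then $\Pr[r']=q\Pr[r]$. The center of $x$ under $r'$ is still $v$, so $r$ can be recovered from $r'$. The map $r\mapsto r'$ is therefore injective, and its image has probability $\sum_r q\Pr[r]=q$. It remains to show that $x$ joins $W_t$ under $r'$.

Let $T$ and $T'$ be the arrival times under $r$ and $r'$, and let $s$ be the starting times under $r$. First, $T'(x)=T(x)-1\le s_x-1<k$. Now suppose that under $r'$ some $y$ on the tree path from $x$ to $v$ is preempted by a neighbor $z$ with center $u\ne v$. The starting time of $u$ has not changed, so
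\[
T(x)\;\le\; s_u+d(u,x)\;\le\; T'(z)+1+d(y,x)\;<\;T'(y)+1+d(y,x)\;\le\; T'(x)+1\;=\;T(x),
\]
where the last inequality holds because $T'$ grows by $1$ along each tree edge from $y$ to $x$. This is a contradiction.
\end{proof}

Say that a vertex \emph{fails} if it overflows in some phase, or is still uncolored after the last phase. If no vertex fails, then by Lemma~\ref{lem:diam} the blocks form a strong $(2k-2,\lambda)$ network decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:join}, a given vertex belongs to $G_{t+1}$ with probability at most $(1-q)^t$. Each fresh draw overflows with probability $q^{k+1}$. Hence
\begin{equation}\label{eq:fail}
\Pr[\text{some vertex fails}]\;\le\; n\Big(\sum_{t\ge0}(1-q)^t q^{k+1}+(1-q)^\lambda\Big)\;=\;n\big(q^k+(1-q)^\lambda\big).
\end{equation}
Take $q=(cn)^{-1/k}$ and $\lambda=\lfloor(cn)^{1/k}\ln(cn)\rfloor$. Then $q^k=1/(cn)$. Also $q\le1/e$, because $k\le\ln n$, and so $(1-q)^\lambda\le e^{-q\lambda}\le e^q/(cn)\le 2/(cn)$. Thus \eqref{eq:fail} is at most $3/c$.

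It remains to run a phase without overflows in $k$ rounds.\footnote{A vertex that does overflow can use $r_v=k$ instead, so the bounds on time and message size hold in every run.} Colored vertices stay silent. In round $i=1,\dots,k$, every $x$ with $i-1<T(x)<i$ announces its center to its neighbors. Together with $i$, this tells them $T(x)$. This is breadth-first search with delayed starts: $T(x)$ is the minimum of $s_x$ and of $T(p)+1$ over the neighbors $p$ of $x$, and before round $i$ the vertex $x$ has heard from every $p$ with $T(p)+1<i$. So $x$ knows when its turn has come, and then knows its center and its parent.

By the end of its round $i$, the vertex $x$ has heard from all neighbors with smaller arrival time, so it knows whether it is preempted. Its parent, if it has one, decided at the end of round $i-1$ whether to join $W_t$, and reports this with one bit in round $i$. So $x$ can decide at the end of round $i$. A vertex whose turn never comes has $T(x)>k$ and does not join. In total there are $k\lambda$ rounds, and every message is an identifier or a bit.
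\end{proof}

\subsection{Improved Number of Blocks}\label{sec:fewer}

Elkin and Neiman save colors by making large shifts more likely as the graph empties. They obtain $4k(cn)^{1/k}$ colors with probability $1-5/c$ \cite[Theorem 2]{EN16}. If we change $q$ in every phase, a short induction gives slightly more.

\begin{theorem}\label{thm:fewer}
Let $G$ be an unweighted $n$-vertex graph, let $k\ge1$, and let $c>2$. There is a randomized distributed algorithm that runs for at most $2k^2(cn)^{1/k}$ rounds, sends messages of $O(1)$ words, and with probability at least $1-2/c$ outputs a strong $(2k-2,2k(cn)^{1/k})$ network decomposition of $G$.
\end{theorem}

Run $\lambda=\lfloor2k(cn)^{1/k}\rfloor$ phases. Put $q_j=2k/(2k+1+j)$, and use $q=q_j$ in the phase that is followed by $j$ more phases. Let $F_j$ be the probability that a vertex fails when the last $j$ phases are run on an induced subgraph containing it, maximized over the vertex and the subgraph.

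\begin{claim}
For $0\le j\le\lambda$ we have $F_j\le2q_j^k$.
\end{claim}
\begin{proof}
By Bernoulli's inequality, $q_0^k\ge1-\frac{k}{2k+1}>\frac12$, and
\[
(q_{j+1}/q_j)^k=\Big(1-\frac1{2k+2+j}\Big)^k\ge1-\frac{q_j}{2}.
\]
The first bound settles the case $j=0$. With $j+1$ phases left, a failing vertex either overflows at once, or stays uncolored and fails later. By Lemma~\ref{lem:join} and induction,
\[
F_{j+1}\le q_j^{k+1}+(1-q_j)\cdot2q_j^k=2q_j^k\Big(1-\frac{q_j}{2}\Big)\le2q_{j+1}^k.\qedhere
\]
\end{proof}

Since $q_\lambda\le(cn)^{-1/k}$, the probability that some vertex fails is at most $nF_\lambda\le2/c$. Neither Lemma~\ref{lem:diam} nor the implementation of a phase depends on $q$, so Theorem~\ref{thm:fewer} follows.

\subsection{High Radius Regime}\label{sec:high}

The bound \eqref{eq:fail} is unchanged when $(q,k)$ and $(1-q,\lambda)$ are exchanged. Given $\lambda\le\ln n$, we therefore take
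\[
1-q=(cn)^{-1/\lambda},\qquad k=\lfloor(cn)^{1/\lambda}\ln(cn)\rfloor .
\]
The calculation in the proof of Theorem~\ref{thm:main} now gives $(1-q)^\lambda=1/(cn)$ and $q^k\le2/(cn)$, so \eqref{eq:fail} is again at most $3/c$. The algorithm still takes $k\lambda$ rounds and produces clusters of strong diameter at most $2k-2$. This proves the last of the three tradeoffs.

\begin{theorem}[{\cite[Theorem 3]{EN16}}]
Let $G$ be an unweighted $n$-vertex graph, let $1\le\lambda\le\ln n$, and let $c>3$. There is a randomized distributed algorithm that runs for at most $\lambda(cn)^{1/\lambda}\ln(cn)$ rounds, sends messages of $O(1)$ words, and with probability at least $1-3/c$ outputs a strong $(2(cn)^{1/\lambda}\ln(cn),\lambda)$ network decomposition of $G$.
\end{theorem}

\end{document}
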